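# The worst-case convergence rate of the proximal augmented Lagrangian flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case exponential rate of the primal-dual gradient flow of the proximal augmented Lagrangian for minimizing $f(x)+g(Tx)$. Here $f$ is smooth and strongly convex, $g$ is convex, and $T$ has full row rank. For every value of the penalty parameter, the rate is characterized by a necessary and sufficient frequency-domain test. Explicit solutions of this test show that, over a wide range of parameters, the rate equals a closed-form expression attained by quadratic problems. If $TT^T$ is a multiple of the identity, the formula holds for all penalty parameters and all scalings of $T$ if and only if the condition number of $f$ is at least two. For general $T$, the formula is always correct within a factor of two, and its relative error vanishes as the condition number grows. Finally, we show that for no condition number is the formula universally exact.

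## I. Introduction

The proximal augmented Lagrangian turns a nonsmooth composite problem into a differentiable saddle point problem. Dhingra, Khong, and Jovanović [1, Theorem 3] proved that the associated gradient flow is globally exponentially stable when $f$ is $m$-strongly convex with an $L$-Lipschitz gradient, $T$ has full row rank, and the penalty parameter satisfies $\mu\ge L-m$. Later work enlarged the range of parameters and provided other rate estimates [2]–[4]. Tight bounds have been obtained for linear equality constraints [5]. To the best of our knowledge, the true rate for a general regularizer $g$ has not been determined.

The natural conjecture is that quadratic problems are the slowest ones. We prove it for a large, explicit set of parameters (Theorem 5) and disprove it in general (Theorem 6). We also give a test that characterizes the rate for all parameters (Theorem 4). Outside the set covered by Theorem 5 we have this test and two-sided bounds, but no formula.

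Our tools are Popov and Zames–Falb multipliers [9] with exponential weights [10], [11], and the homotopy argument of [12]. Exactness of such multipliers in arbitrary dimension was proved for discrete-time stability in [13]. Pokutta and Stellato [14] recently characterized the rate of Nesterov's method by combining superpositions of spirals with a separation argument. Theorem 4 is a continuous-time counterpart of these results, for two nonlinearities coupled through an uncertain matrix. The main new ingredients are the explicit multipliers of Section IV and the counterexamples of Section V.

Section II defines the worst-case rate and reviews existing estimates. Section III establishes the exact test, and Section IV solves it in closed form. Section V constructs problems that are slower than every quadratic one, and Section VI concludes.

## II. Problem formulation and background

Fix $0<m\le L$, $0<\lambda\le\Lambda<\infty$, and $\mu>0$. We call the problem of minimizing $f(x)+g(Tx)$, in any finite dimension, *admissible* if

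- $f$ is $m$-strongly convex with an $L$-Lipschitz gradient;
- $g$ is proper, lower semicontinuous, and convex;
- $\lambda I\preceq TT^T\preceq\Lambda I$.

Let $M_{\mu g}(\xi)=\min_z\,\big(g(z)+\|z-\xi\|^2/(2\mu)\big)$ be the Moreau envelope. The function $\phi_g:=\mu M_{\mu g}$ is convex with a $1$-Lipschitz gradient, and $p=\nabla M_{\mu g}(\xi)$ if and only if $p\in\partial g(\xi-\mu p)$. The primal-dual flow of $f(x)+M_{\mu g}(Tx+\mu y)-\frac\mu2\|y\|^2$ is

$$
\dot x=-\nabla f(x)-T^Tp,\qquad \dot y=\mu(p-y),\qquad \mu p=\nabla\phi_g(Tx+\mu y). \tag{GF}
$$

We write $w=(x,y)$ and $z=Tx+\mu y-\mu p$. Since $f$ is strongly convex and $T$ is onto, (GF) has a unique equilibrium. After translating the variables and subtracting affine functions from $f$ and $g$, we may assume that it is $w=0$, with $\nabla f(0)=0$ and $0\in\partial g(0)$.

The *worst-case rate* $\rho^\star$ is the supremum of all $\rho$ for which there is a constant $C$ such that

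$$
\|w(t)\|\le C\,\mathrm e^{-\rho t}\|w(0)\|,\qquad t\ge0,
$$

for all admissible problems and all initial conditions.

Measuring time in units of $1/\rho$ replaces $(f,g,T,\mu)$ by $(f/\rho,\ g(\rho\,\cdot)/\rho,\ T/\rho,\ \mu/\rho)$. This divides $m$, $L$, $\mu$, and all rates by $\rho$, and divides $\lambda,\Lambda$ by $\rho^2$. We call it *normalization by $\rho$*.

### A. Quadratic problems

With $\gamma:=L+\lambda/\mu$, define

$$
\bar\rho:=\min\Big\{\,m,\ \ \tfrac12\big(m+\lambda/\mu\big),\ \ \tfrac12\operatorname{Re}\big(\gamma-\sqrt{\gamma^2-4\lambda}\,\big)\Big\}. \tag{1}
$$

**Lemma 1.** *We have $\rho^\star\le\min(\bar\rho,\mu)$. A number $\rho>0$ satisfies $\rho\le\bar\rho$ if and only if*

$$
\rho\le m,\qquad 2\rho-m\ \le\ \lambda/\mu\ \le\ \lambda/\rho-L+\rho. \tag{2}
$$

*If $\rho<\bar\rho$, these inequalities are strict and $\rho<\mu$.*

*Proof.* For $f=\frac m2\|x\|^2$ and $g=0$, (GF) has eigenvalues $-m$ and $-\mu$. Next let $f=\frac k2\|x\|^2$, let $g$ be the indicator function of $\{0\}$, and let $\lambda$ be an eigenvalue of $TT^T$. Then the roots of $s^2+(k+\lambda/\mu)s+\lambda$ are eigenvalues of (GF). The choices $k=m$ and $k=L$ give the other two terms in (1).

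The last inequality in (2) reads $\rho^2-\gamma\rho+\lambda\ge0$. This quadratic is strictly decreasing for $\rho\le\gamma/2$, and $(m+\lambda/\mu)/2\le\gamma/2$. This gives the equivalence and the strictness. Finally, $\lambda/\mu<\lambda/\rho-L+\rho$ and $\rho<L$ imply $\rho<\mu$. ∎

### B. Existing estimates

One of the two estimates in [1] is the third term of (1) with $L$ replaced by $\mu+m$. Qu and Li [2] treat affine constraints. Ding and Jovanović [3] certify the rate $\lambda/(2(\mu+m+\Lambda/\mu))$ for sufficiently large $\mu$. The estimates in [1] and [3] tend to zero as $\mu\to\infty$, whereas $\bar\rho$ has a positive limit.

Davydov et al. [4] prove contractivity for a larger range of parameters and estimate the rate by a nonlinear program. A numerical search for the rate under inequality constraints is given in [6]. The rank assumption cannot simply be dropped; see [7], [8].

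## III. An exact frequency-domain test

### A. Multipliers

For $\omega\in\mathbb R$ and $\tau\in[-\infty,\infty]$, let

$$
\pi_\tau(\omega):=\frac{\cosh\tau-\cos\omega\tau+\mathrm j(\omega\sinh\tau-\sin\omega\tau)}{\cosh\tau-1},
$$

extended continuously by $\pi_0=1+\omega^2$ and $\pi_{\pm\infty}=1\pm\mathrm j\omega$. For $\tau\ge0$ we have $\cosh\tau-1\ge\max(\tau^2/2,\ \sinh\tau-\tau)$. Also, $1-\cos t$ and $|t-\sin t|$ are at most $t^2/2$. Hence

$$
1\le\operatorname{Re}\pi_\tau\le1+\omega^2,\qquad|\operatorname{Im}\pi_\tau|\le|\omega|+\omega^2. \tag{3}
$$

Let $\mathcal P$ be the cone of functions $\Pi=\int\pi_\tau\,\mathrm d\nu(\tau)$, where $\nu$ is a finite nonnegative Borel measure on $[-\infty,\infty]$. It is closed under complex conjugation, and $\operatorname{Re}\Pi\ge\Pi(0)>0$ unless $\nu=0$. Atoms at $0$ and $\pm\infty$, and the density $(c^2-1)\mathrm e^{-c\tau}(\cosh\tau-1)$ on $\tau>0$, show respectively that

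$$
k_0+\mathrm jk_1\omega+k_2\omega^2\in\mathcal P\ \ \text{ if }k_2\ge0,\ k_0\ge|k_1|+k_2;\qquad
\frac{1+\omega^2}{c-\mathrm j\omega}\in\mathcal P\ \ \text{ if }c>1. \tag{4}
$$

For a signal $\xi$, let $\|\xi\|_*$ be the $L_2$ norm of $\mathrm e^t\xi(t)$, and let $\hat\xi$ be the unitary Fourier transform of $\mathrm e^t\xi(t)$. Differentiation then corresponds to multiplication by $s:=\mathrm j\omega-1$. We will use the identity

$$
1-\mathrm e^{s\tau}+\tfrac s2(1-\mathrm e^{-2\tau})=\mathrm e^{-\tau}(\cosh\tau-1)\,\pi_\tau(\omega). \tag{5}
$$

**Lemma 2.** *Let $\phi$ be convex with a $1$-Lipschitz gradient and $\nabla\phi(0)=0$. Let $\xi$ be a locally Lipschitz signal on $\mathbb R$ with $\|\xi\|_*+\|\dot\xi\|_*<\infty$. Put $\xi_1=\nabla\phi(\xi)$ and $\xi_2=\xi-\xi_1$. Then, for every $\Pi\in\mathcal P$,*

$$
\int\operatorname{Re}(\Pi\,\hat\xi_1^*\hat\xi_2)\,\mathrm d\omega\ge0,\qquad \int\operatorname{Re}(\Pi\,\hat\xi_2^*\hat\xi_1)\,\mathrm d\omega\ge0 .
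$$

*Proof.* Let $\psi=\phi(\xi)-\phi(0)-\frac12\|\xi_1\|^2$, so that $\dot\psi=\langle\xi_1,\dot\xi_2\rangle$ almost everywhere. The standard inequality [15]

$$
\phi(\xi')\ge\phi(\xi)+\langle\nabla\phi(\xi),\xi'-\xi\rangle+\tfrac12\|\nabla\phi(\xi')-\nabla\phi(\xi)\|^2
$$

can be rewritten as

$$
\psi(t+\tau)-\psi(t)-\langle\xi_1(t),\xi_2(t+\tau)-\xi_2(t)\rangle\ge0. \tag{6}
$$

Integration by parts gives $\int\mathrm e^{2t}\psi\,\mathrm dt=-\frac12\int\operatorname{Re}(s\,\hat\xi_1^*\hat\xi_2)\,\mathrm d\omega$. Integrating (6) against $\mathrm e^{2t}$ and using (5) proves the first claim for $\Pi=\pi_\tau$ with $0<|\tau|<\infty$. By (3), dominated convergence and Fubini's theorem extend it to $\mathcal P$. The second claim follows by conjugation. ∎

### B. Spiral solutions

Suppose that $\mu>1$. Given $-1<a\le b$, set

$$
c=\mu-1,\quad D=b-a,\quad A=a+\mathrm j\omega,\quad B=b+\mathrm j\omega,\quad N=\frac{\mu s}{c+\mathrm j\omega}.
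$$

A *mode* is a tuple $(\omega,\ell,x_1,x_2)\in\mathbb R\times\{\lambda,\Lambda\}\times\mathbb C^2$, together with the derived quantities

$$
x=x_1+x_2,\qquad q=Bx_1+Ax_2,\qquad p=-q/\sqrt\ell,\qquad z=\sqrt\ell\,x-Np .
$$

**Lemma 3.** *Suppose that a finite family of modes, not all with $p=0$, satisfies*

$$
\sum\operatorname{Re}\big(\pi_\tau(\omega)\,\bar pz\big)\ge0,\qquad\sum\operatorname{Re}\big(\pi_\tau(\omega)\,\bar x_2x_1\big)\ge0\qquad\text{for all }\tau. \tag{7}
$$

*Then some problem, admissible with $(a+1,b+1)$ in place of $(m,L)$, has a solution with $\|w(t)\|=\mathrm e^{-t}\|w(0)\|>0$.*

*Proof.* Assign to each mode one complex coordinate, that is, two real ones. Let $x_1(t),x_2(t),x(t),p(t),z(t)$ be the vectors whose coordinates are the corresponding amplitudes times $\mathrm e^{st}$.

Put $\psi(t)=-\frac12\langle p(t),\dot z(t)\rangle$. By (5) and (7), inequality (6) holds with $(\xi_1,\xi_2)=(p,z)$. Therefore

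$$
g(\zeta):=\sup_t\ \big(\psi(t)+\langle p(t),\zeta-z(t)\rangle\big)
$$

satisfies $g(z(t))=\psi(t)$ and $p(t)\in\partial g(z(t))$. It is proper, lower semicontinuous, and convex. Letting $t\to\infty$ gives $0\in\partial g(0)$.

The same construction yields a convex function $h$ with $x_1(t)\in\partial h(x_2(t))$ and $0\in\partial h(0)$. Its Moreau envelope $M_h$ with parameter one satisfies $\nabla M_h(x(t))=x_1(t)$.

Take $f=\frac{a+1}2\|\cdot\|^2+DM_h$ and $T=\operatorname{diag}(\sqrt\ell)$, and give $y$ the amplitudes $\mu p/(c+\mathrm j\omega)$. The definition of a mode gives

$$
\dot x+\nabla f(x)=-T^Tp,\qquad \dot y=\mu(p-y),\qquad Tx+\mu y=z+\mu p .
$$

Thus $(x,y)$ solves (GF), and each complex coordinate decays exactly as $\mathrm e^{-t}$. ∎

### C. The test

**Theorem 4.** *Let $0<\rho<\min(m,\mu)$, and normalize by $\rho$. Then $\rho^\star>1$ if and only if there exist $a\in(-1,m-1)$, $b>L-1$, and $\Pi_f,\Pi_g\in\mathcal P$ with $\Pi_f\ne0$ such that every mode satisfies*

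$$
\operatorname{Re}(\Pi_g\,\bar pz)+D\operatorname{Re}(\Pi_f\,\bar x_2x_1)\le0. \tag{8}
$$

Define

$$
Q:=\operatorname{Re}(\Pi_g\bar qx)-D\operatorname{Re}(\Pi_f\bar x_2x_1),\qquad\sigma:=-\operatorname{Re}(\Pi_gN)/\lambda .
$$

Since $\bar pz=-\bar qx-N|q|^2/\ell$, condition (8) is the pair of $2\times2$ Hermitian inequalities

$$
Q\ge\sigma|q|^2,\qquad Q\ge(\lambda/\Lambda)\,\sigma|q|^2,\qquad\omega\in\mathbb R. \tag{9}
$$

For fixed $a$ and $b$, these are linear in the multipliers.

*Proof.* We first prove sufficiency, in Steps 1–3. There we allow $\phi_g$ in (GF) to be any convex function with a $1$-Lipschitz gradient that vanishes at the origin. Constants depend only on the parameters, on $a,b$, and on the multipliers. In particular, the vector field has a uniform Lipschitz constant. Call a solution *fast* if it is $O(\mathrm e^{-(1+\delta)t})$ for some $\delta>0$.

*Step 1: every fast solution satisfies $\|w\|_*\le C\|w(0)\|$.*

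Multiply $w$ by a fixed smooth function that equals $0$ for $t\le0$ and $1$ for $t\ge1$. In this step, $x,y$ denote the cut-off signals. We compute $p,z$ from them by the static formulas of Section II, and we set

$$
x_1=\big(\nabla f(x)-(a+1)x\big)/D,\qquad x_2=x-x_1 .
$$

The residuals $\eta_1=\dot x+\nabla f(x)+T^Tp$ and $\eta_2=\dot y+\mu y-\mu p$ are supported in $[0,1]$ and have Lipschitz constants at most $C\|w(0)\|$. With $\hat q:=B\hat x_1+A\hat x_2$, we have

$$
\hat q=\hat\eta_1-T^T\hat p,\qquad(c+\mathrm j\omega)\hat y=\mu\hat p+\hat\eta_2,\qquad\hat z=T\hat x-N\hat p+\frac{\mu\hat\eta_2}{c+\mathrm j\omega}. \tag{10}
$$

Let $W=\operatorname{Re}(\Pi_g\hat p^*\hat z)+D\operatorname{Re}(\Pi_f\hat x_2^*\hat x_1)$ and $\tilde\sigma=\max(\sigma,\lambda\sigma/\Lambda)$. Summing (9) over coordinates gives $Q\ge\tilde\sigma\|\hat q\|^2$. The bounds on $TT^T$ give $\lambda\sigma\|\hat p\|^2\le\tilde\sigma\|T^T\hat p\|^2$, for either sign of $\sigma$. Substituting (10) and using (3), we obtain

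$$
W\le C(1+\omega^2)\big(\|\hat\eta_1\|+\|\hat\eta_2\|\big)\big(\|\hat\eta_1\|+\|\hat x\|+\|\hat p\|\big).
$$

Since $|s|^2=1+\omega^2$ and $\|\dot x\|+\|\dot p\|\le C\|w\|$ almost everywhere, it follows that

$$
\int W\,\mathrm d\omega\le C\|w(0)\|\big(\|w(0)\|+\|w\|_*\big). \tag{11}
$$

We next bound this integral from below. By Lemma 2 applied to $\phi_g$, the first term of $W$ has a nonnegative integral. Because $a<m-1$ and $b>L-1$, we can write $x_1=\epsilon x+(1-2\epsilon)\nabla\phi(x)$ for a fixed $\epsilon\in(0,\frac12)$ and some $\phi$ as in Lemma 2. With $\xi_1=\nabla\phi(x)$ and $\xi_2=x-\xi_1$,

$$
\hat x_2^*\hat x_1=\epsilon(1-\epsilon)\big(\|\hat\xi_1\|^2+\|\hat\xi_2\|^2\big)+(1-\epsilon)^2\hat\xi_2^*\hat\xi_1+\epsilon^2\hat\xi_1^*\hat\xi_2 .
$$

Lemma 2 now gives $\int W\,\mathrm d\omega\ge\frac12D\epsilon(1-\epsilon)\Pi_f(0)\|x\|_*^2$.

By (10), $(c+\mathrm j\omega)T^T\hat y=\mu(\hat\eta_1-\hat q)+T^T\hat\eta_2$. Since $c>0$ and $\lambda>0$, this implies $\|y\|_*\le C(\|x\|_*+\|w(0)\|)$. Together with (11), we get $\|w\|_*^2\le C\|w(0)\|(\|w(0)\|+\|w\|_*)$, which proves the claim.

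*Step 2: a uniform pointwise bound.*

We use Datko's argument [16]. For a fast solution, let $J(t)=\int_t^\infty\mathrm e^{2t'}\|w(t')\|^2\,\mathrm dt'$. Step 1, applied from time $t$, gives $J\le-C\dot J$. Hence $J(t)\le C\mathrm e^{-t/C}\|w(0)\|^2$. Since $\|w(t+1)\|\le C\|w(t')\|$ for $t'\in[t,t+1]$, there are constants $C_1,\delta_1>0$ such that every fast solution satisfies

$$
\|w(t)\|\le C_1\mathrm e^{-(1+\delta_1)t}\|w(0)\|. \tag{12}
$$

*Step 3: all solutions are fast.*

For $\theta\in[0,1]$, replace $f$ by $\theta f+(1-\theta)\frac m2\|\cdot\|^2$ and $\phi_g$ by $\theta\phi_g$. The vector fields for $\theta$ and $\theta'$ differ by at most $C|\theta-\theta'|\,\|w\|$. At $\theta=0$ the system is $\dot x=-mx$, $\dot y=-\mu y$, whose solutions are fast.

Choose $t_1$ with $C_1\mathrm e^{-\delta_1t_1}\le\frac14$. If all solutions are fast at $\theta$, then (12) and Grönwall's inequality give

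$$
\|w(t_1)\|\le\tfrac12\mathrm e^{-t_1}\|w(0)\| \tag{13}
$$

at every $\theta'$ within a fixed distance of $\theta$. Iterating (13) shows that all solutions are fast at $\theta'$. Finitely many steps reach $\theta=1$, and (12) gives $\rho^\star\ge1+\delta_1$.

*Step 4: necessity.*

Suppose that $\rho^\star>1$. Then (13) holds for some $t_1$ and all admissible problems. Put $a=m-1-\epsilon$ and $b=L-1+\epsilon$.

Every function in the enlarged class, with $\nabla f(0)=0$, has the form $\frac{a+1}2\|x\|^2+D\phi(x)$ with $\phi$ as in Lemma 2. Its gradient is within $3\epsilon\|x\|$ of that of the admissible function $\frac m2\|x\|^2+(L-m)\phi(x)$. For small $\epsilon$, Grönwall's inequality therefore gives $\|w(t_1)\|<\mathrm e^{-t_1}\|w(0)\|$ for every nonzero solution in the enlarged class.

The pairs of sums in (7), viewed as functions of $\tau$, form a convex cone in $C([-\infty,\infty])^2$. By Lemma 3, this cone misses the open cone of pairs of strictly positive functions. The Hahn–Banach and Riesz theorems provide two nonnegative measures, not both zero, that separate the cones. After rescaling one of them by $D$, their multipliers satisfy (8).

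Finally, the mode with $\omega=0$ and $x_1=-x_2=1$ has $z=(\mu/c)p\ne0$. It would violate (8) if $\Pi_f=0$. ∎

## IV. The rate in closed form

**Theorem 5.** *For all parameters,*

$$
\max\Big\{\frac12,\ 1-\frac{2m}L\Big\}\,\bar\rho\ \le\ \rho^\star\ \le\ \bar\rho .
$$

*Moreover, $\rho^\star=\bar\rho$ in each of the following cases:*

- *(i) $\bar\rho\le mL/(2L+m)$;*
- *(ii) $L\ge2m$ and $\Lambda=\lambda$;*
- *(iii) $L\ge2m$ and $\mu\le\max\{L,\ \lambda^2/(2\bar\rho^3)\}$.*

*Proof.* The upper bound is Lemma 1. Fix $0<\rho<\bar\rho$, normalize by $\rho$, and set

$$
r=\lambda/\mu,\qquad b=rc,\qquad u=\omega^2 .
$$

By Lemma 1, $m>1$, $c>0$, $b>L-1$, and $1-r<m-1$. With $d=Dx_1$ we have $q=Ax+d$ and

$$
Q=Y|x|^2+\operatorname{Re}(E\bar xd)+\frac RD|d|^2,\qquad
\sigma=\frac{(c-u)\operatorname{Re}\Pi_g+\mu\omega\operatorname{Im}\Pi_g}{r(c^2+u)},
$$

where $Y=\operatorname{Re}(\Pi_g\bar A)$, $E=\bar\Pi_g-\Pi_f$, and $R=\operatorname{Re}\Pi_f$. The second inequality in (9) follows from the first whenever $\Lambda=\lambda$ or $Q\ge0$. We solve (9) in four cases.

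*Case 1: $(m-2)(L-1)\ge2$.* In the original units, this says $\rho\le mL/(2L+m)$.

Choose $a\in(1,m-1)$ with $(a-1)b\ge2$. Put $\kappa=1/(a-1)$ and

$$
\Pi_g=b+\kappa(u-\mathrm j\omega),\qquad\Pi_f=\bar\Pi_g .
$$

Both belong to $\mathcal P$ by (4). Here $E=0$, $Y=ab+u$, and $R=b+\kappa u\ge Y/a$. Therefore

$$
\frac{|A|^2}Y+\frac DR\le\frac{a^2+u+aD}Y=1,
$$

and the Cauchy–Schwarz inequality gives $Q\ge|q|^2$. The numerator of $\sigma$ is $bc-(b+\kappa)u-\kappa u^2\le rc^2$, so $\sigma\le1$. Thus (9) holds.

*Case 2: $b\ge\max(c,1)$.*

Take $a=0$ and $\Pi_f=\Pi_g=b+\mathrm j\omega\in\mathcal P$. Then $Q=|q|^2$. The numerator of $\sigma$ is $rc^2+(\mu-b)u$, and $\mu-b\le1\le r$. Again $\sigma\le1$, and (9) holds.

In the two remaining cases $b<c$, and we take $a=1-r\in(0,m-1)$. This choice gives

$$
\lambda=b+r=D+1,\qquad ac=c-b,\qquad a\mu=c-D,\qquad c^2+D=\mu(c-a). \tag{14}
$$

*Case 3: $b<c$, $D\ge1$, and either $\Lambda=\lambda$ or $c\le\lambda$.*

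Take

$$
\Pi_f=D+\mathrm j\omega,\qquad\Pi_g=\frac{(c+\mathrm j\omega)(D-\mathrm j\omega)}{c-\mathrm j\omega}.
$$

Since $c>D\ge1$, both belong to $\mathcal P$, by (4) and the partial fraction expansion

$$
\Pi_g=\frac{2ac}{c-1}\,\frac{1+u}{c-\mathrm j\omega}+\frac{(c+1)(D-1)}{2(c-1)}(1+\mathrm j\omega)+\frac{(c-1)(D+1)}{2(c+1)}(1-\mathrm j\omega).
$$

Let $P_1=\mathrm j\omega(D+\mathrm j\omega)$, $P_2=D-u$, and $G=(D-\mathrm j\omega)(c+\mathrm j\omega)$. By (14),

$$
\lambda x+Nq=\frac{\mu\,(P_1x_1+P_2x_2)}{c+\mathrm j\omega},
$$

and hence

$$
Q-\sigma|q|^2=\frac{\operatorname{Re}\big(G\bar q\,(P_1x_1+P_2x_2)\big)}{r(c^2+u)}-D\operatorname{Re}(\Pi_f\bar x_2x_1).
$$

Expanding, we find

$$
G\bar A=acP_2-\mathrm j\omega(bc+u-aD),\qquad \bar GB=(D+\mathrm j\omega)(bc+u+\mathrm jac\omega).
$$

Consequently,

$$
\operatorname{Re}(G\bar BP_1)=ac|P_1|^2,\qquad\operatorname{Re}(G\bar AP_2)=acP_2^2,
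$$

$$
G\bar AP_1+\bar GBP_2=2acP_1P_2+r(c^2+u)D\,\Pi_f .
$$

The form is therefore a perfect square:

$$
Q-\sigma|q|^2=\frac{ac\,|P_1x_1+P_2x_2|^2}{r(c^2+u)}\ge0 .
$$

This proves (9) if $\Lambda=\lambda$. If $c\le\lambda$, then

$$
\sigma=\frac{cD+(\lambda-c)u}{r(c^2+u)}\ge0 .
$$

Hence $Q\ge0$, and (9) holds for every $\Lambda$.

*Case 4: $c\ge\lambda$ and $\lambda^2\ge2\mu$.*

The second condition is equivalent to $b\lambda\ge2c$, so $2\le b<\lambda\le c$. With $v=u/D$, take

$$
\Pi_g=b+a\mu v+\mathrm j\omega\Big(1-\frac{ac}D\Big),\qquad\Pi_f=b+a(c-1)v+\mathrm j\omega\Big(1+\frac{ac}D\Big).
$$

By (14), $b\lambda\ge2c$ is the same as $bD\ge a\mu+D+ac$. So both multipliers belong to $\mathcal P$ by (4). Using (14) again,

$$
Y=ab+rDv,\qquad E=2(av-\mathrm j\omega),\qquad\sigma=1+\frac{a\mu Dv(1-v)}{r(c^2+Dv)} .
$$

As a form in $(x,d)$, $Q-\sigma|q|^2$ has determinant $(\Theta-\sigma\Xi)/D$, where

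$$
\begin{aligned}
\Theta&:=YR-\tfrac D4|E|^2=a\big(b^2+ab(c-1)v+D(b-1)(v^2-v)\big),\\
\Xi&:=DY+|A|^2R-D\operatorname{Re}(AE)=\Theta-a^2cDv(1-v).
\end{aligned}
$$

Since $D(b-1)/4<b^2$, we have $\Theta>0$ for all $v\ge0$, and $Q$ is positive definite. Moreover,

$$
\Theta-\sigma\Xi=\frac{a^2Dv(1-v)}{r(c^2+Dv)}\,H(v),\qquad H(v):=b(c^2+Dv)-\frac\mu a\,\Xi .
$$

The quadratic $H$ is concave, with leading coefficient $-\mu D(c-1)$. It satisfies $H(0)=bc(c-\lambda)\ge0$ and, by (14), $H(1)=0$. Thus $(1-v)H(v)\ge0$ for $v\ge0$, and the determinant is nonnegative. The form $Q-\sigma|q|^2$ is positive on the line $q=0$, so it is positive semidefinite. This proves (9).

*Equality statements.* By Theorem 4, each case certifies the rate $\rho$. Case 1 proves (i).

Now let $L\ge2m$, so that $b>1$. If $b\ge c$, which is always so when $\mu\le L$, Case 2 applies. Otherwise $D>L-m\ge m>1$, and Case 3 applies if $\Lambda=\lambda$ or $c\le\lambda$. This proves (ii). In the remaining situation $c>\lambda$, the hypothesis $\mu\le\lambda^2/(2\bar\rho^3)$ and the normalized inequality $\bar\rho>1$ put us in Case 4. This proves (iii).

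*Lower bounds.* Return to the original units and let $\rho<\bar\rho/2$. If $\bar\rho\le2m/3$, then $\rho<m/3$ and Case 1 applies. Otherwise (2) gives $\lambda/\mu\ge2\bar\rho-m>\rho$. Since also $L>2\rho$, Case 2 applies. Hence $\rho^\star\ge\bar\rho/2$.

It remains to treat $\epsilon:=m/L\le\frac14$ when (i) and (iii) both fail. Case 1 gives $\rho^\star\ge m/(2+\epsilon)$. By (2), $\lambda\ge\bar\rho(L-\bar\rho)$ and $\lambda/\mu\ge2\bar\rho-m$. Together with $\lambda^2/\mu<2\bar\rho^3$, these give

$$
(2\bar\rho-m)(L-\bar\rho)-2\bar\rho^2<0 .
$$

The left side is concave in $\bar\rho$. At $\bar\rho=m(1+\epsilon)/2$ it equals $m^2(\frac12-\frac32\epsilon-\epsilon^2)>0$, and at $\bar\rho=m$ it equals $m(L-3m)>0$. Therefore $\bar\rho<m(1+\epsilon)/2$, and

$$
\frac{\rho^\star}{\bar\rho}\ge\frac1{(1+\epsilon/2)(1+\epsilon)}\ge1-2\epsilon .\qquad∎
$$

**Remark 1.** Since $\lambda\ge\bar\rho(L-\bar\rho)$, condition (iii) holds whenever $L\ge2m$ and $\mu\le(L-m)^2/(2m)$. For $L\ge4m$, the proof shows that formula (1) can fail only if all three of the following hold:

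$$
\Lambda>\lambda,\qquad\mu>\frac{(L-m)^2}{2m},\qquad\Big|\frac{2\bar\rho}m-1\Big|<\frac mL .
$$

The slow problems in Lemma 1 exist for every $T$ with $\lambda_{\min}(TT^T)=\lambda$. Whenever $\rho^\star=\bar\rho$, this number is therefore also the worst-case rate for each such admissible $T$ individually.

**Remark 2.** Theorem 5 identifies the best penalty parameter. Let $L\ge2m$ and $\Lambda=\lambda$, as is the case for $T=I$. Eliminating $\mu$ from (2) gives

$$
\sup_{\mu>0}\rho^\star=
\begin{cases}
\frac12\big(L-\sqrt{L^2-4\lambda}\big), & \lambda\le\frac m2(L-\frac m2),\\[2pt]
\frac12\big(\sqrt{(L-m)^2+4\lambda}-L+m\big), & \frac m2(L-\frac m2)<\lambda<mL,\\[2pt]
m, & \lambda\ge mL .
\end{cases}
$$

The first value is approached as $\mu\to\infty$. The second is attained at $\mu=\lambda/(2\rho-m)$, where $\rho$ is that value. The third is attained at $\mu=L$, and by (iii) this holds for every $\Lambda$. In the third regime, the flow has the same worst-case rate as gradient flow on $f$ alone.

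## V. Examples

We now show that the restrictions in Theorem 5 cannot be removed. In both examples $f=\frac m2\|x\|^2$, so the slowdown is caused by $g$ alone.

**Theorem 6.**

*(a) Let $L<2m$. If $L\le\mu$, $m<\mu<2m$, and $m\mu\le\lambda<m^2\mu/(\mu-m)$, then $\rho^\star<\bar\rho=m$, even when $\Lambda=\lambda$.*

*(b) Let $L\ge m$ be arbitrary and let $\Lambda>\lambda>\frac m2(L-\frac m2)$. Then there is $\rho_0<m/2$ such that $\rho^\star\le\rho_0<m/2\le\bar\rho$ for all sufficiently large $\mu$.*

*Proof.* We apply Lemma 3 with $a=m-1$, $b=L-1$, and modes with $x_1=0$. The second sum in (7) then vanishes, and we may take $h=0$. For such modes, $p$ can be prescribed freely and

$$
z=Kp,\qquad K=-N-\ell/A .
$$

It suffices to find modes with

$$
\sum|p|^2\operatorname{Re}\big(\pi_\tau(\omega)K\big)>0\qquad\text{for all }\tau\in[-\infty,\infty]. \tag{15}
$$

For fixed frequencies and weights, (3) shows that (15) persists under small changes of the numbers $K$.

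(a) The parameter ranges are nonempty, and (2) gives $\bar\rho=m$. Normalize by $m$, so that $a=0$ and $\lambda<\mu/c$. Use a single mode with $\ell=\lambda$. As $\omega\downarrow0$, we have $\operatorname{Re}K\to\mu/c$ and $\omega\operatorname{Im}K\to\lambda$. By (3), for small $\omega>0$,

$$
\operatorname{Re}(\pi_\tau K)\ge\operatorname{Re}K-(\omega+\omega^2)|\operatorname{Im}K|>0 .
$$

Fix such an $\omega$. Inequality (15) persists if we normalize by a number $\rho$ slightly smaller than $m$. Lemma 3 then gives a problem with $T=\sqrt\lambda\,I_2$ and a solution that decays exactly at the rate $\rho<m$.

(b) For large $\mu$, (2) gives $\bar\rho\ge m/2$. Normalize by $m/2$, so that $a=1$ and $\lambda>L-1\ge1$. As $\mu\to\infty$,

$$
K\to(1-\mathrm j\omega)\,\zeta,\qquad\zeta:=1-\frac\ell{1+\omega^2}.
$$

On the nonempty interval $\Omega=\{\omega>0:\lambda<1+\omega^2<\Lambda\}$, the number $\zeta$ is positive for $\ell=\lambda$ and negative for $\ell=\Lambda$. Consider the continuous functions on $[-\infty,\infty]$

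$$
V_\omega(\tau):=\operatorname{Re}\big((1-\mathrm j\omega)\pi_\tau(\omega)\big)=\frac{\cosh\tau-\cos\omega\tau+\omega^2\sinh\tau-\omega\sin\omega\tau}{\cosh\tau-1}.
$$

The last expression is holomorphic in $\omega$. It is bounded, uniformly in $\tau$, on compact subsets of the strip $|\operatorname{Im}\omega|<1$. By the identity theorem, a finite signed measure that annihilates $V_\omega$ for all $\omega\in\Omega$ also annihilates $V_0\equiv1$. By the Hahn–Banach theorem, the constant $1$ lies in the closed span of $\{V_\omega:\omega\in\Omega\}$.

We can thus choose finitely many $\omega_i\in\Omega$ and real $\beta_i\ne0$ with $\sum\beta_iV_{\omega_i}\ge\frac12$. Choose $\ell_i$ so that $\zeta_i$ has the sign of $\beta_i$, and set $|p_i|^2=\beta_i/\zeta_i$. Then (15) holds in the limit $\mu=\infty$.

The numbers $K_i$ depend continuously on $1/\mu$ and on the normalization. Hence (15) holds after normalization by some fixed $\rho_0<m/2$, for all sufficiently large $\mu$. Lemma 3 gives $\rho^\star\le\rho_0$. ∎

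## VI. Concluding remarks

We have characterized the worst-case rate of the proximal augmented Lagrangian flow for every penalty parameter. When $TT^T=\lambda I$, it equals the quadratic rate (1) for all $\mu$ and $\lambda$ if and only if $L\ge2m$. For general $T$ and $L\ge4m$, formula (1) is exact except possibly when $\mu$ is large and $\bar\rho$ is close to $m/2$. Exceptions of this kind occur for every condition number.

In the exceptional cases, the rate is determined by the infinite-dimensional test of Theorem 4 and bracketed by Theorem 5. A closed form for it, and the exact boundary of the exceptional set, remain open.
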